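\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\fdim}{\dim_{\mathbf{F}}}
\newcommand{\smdim}{\dim_{\mathrm{sm}}}
\newcommand{\stdim}{\dim_{\mathrm{str}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fractal Measures and the Fourier Dimension of a Smooth Submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much regularity a submanifold of Euclidean space needs for its Fourier dimension to be computed by smooth densities. For every compact null set $E \subset \RR^n$ of positive Fourier dimension, we construct a $C^\infty$ manifold of Fourier dimension exactly $n + \fdim(E)$. When $E$ is totally disconnected, no smooth density on any of its submanifolds comes close to this value. We also show that every non-negative real number is the Fourier dimension of a smooth manifold. In the other direction, smooth densities on submanifolds compute the Fourier dimension of every manifold in a Denjoy--Carleman class if and only if the class is quasianalytic. They also compute it for a generic $C^\infty$ embedding, in every dimension and codimension. Finally, on any $C^\infty$ manifold, a measure which decays faster than all smooth densities has nowhere dense support.
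\end{abstract}

\maketitle

\section{Introduction}

By a \emph{measure} we mean a finite, non-negative, non-zero Borel measure $\mu$ on Euclidean space. We write $\widehat{\mu}(\zeta) = \int e^{i \zeta \cdot z}\, d\mu(z)$. The \emph{Fourier dimension} $\fdim(\mu)$ is the supremum of the $s \geq 0$ for which $|\widehat{\mu}(\zeta)| \lesssim |\zeta|^{-s/2}$. The Fourier dimension of a Lebesgue null set is the supremum of $\fdim(\mu)$ over the measures concentrated on it. We study this quantity for smooth submanifolds $M$, which are always embedded and of positive codimension.

The obvious measures on $M$ are the \emph{smooth densities}, obtained by multiplying the volume measure by a non-negative function in $C_c^\infty(M)$. Their Fourier transforms are oscillatory integrals, so their decay is a question in singularity theory. Define
\begin{align*}
    \smdim(M) &= \sup \{ \fdim(\mu) : \mu\ \text{is a smooth density on}\ M \},\\
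    \stdim(M) &= \sup \{ \smdim(N) : N\ \text{is a smooth submanifold of}\ M \},
\end{align*}
where $N = M$ is allowed. Then $\smdim(M) \leq \stdim(M) \leq \fdim(M)$.

Denson \cite{Denson} raised the question of whether a singular measure on a manifold can decay faster than every smooth density. He showed that this cannot happen on a Salem manifold, nor on a nondegenerate curve in $\RR^n$, which has Fourier dimension $2/n$. Smooth densities were already known to be optimal on the light cone, by Fraser, Harris, and Kroon \cite{FHK}, and on cones, cylinders and hypersurfaces of constant rank, by Zhu \cite{ZhuConic,ZhuRank}. Cao, Li, Miao, and Pang \cite[Remark 7.10]{CLMP} proved the same for quadratic manifolds, and noted that the argument applies to translation-dilation invariant manifolds. Fraser \cite{Fraser} gave further upper bounds in terms of rank and codimension. Together these results suggest that the Fourier dimension of a manifold can be read off from its local differential geometry.

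Our main result shows that this is far from true. Computing the Fourier dimension of smooth manifolds includes computing that of arbitrary compact null sets.

\begin{theorem} \label{thm:universal}
    Let $E \subset \RR^n$ be a compact set of Lebesgue measure zero with $\fdim(E) > 0$, and let $\varepsilon > 0$. Then there is a smooth submanifold $M$ of Euclidean space such that
    \[ \fdim(M) = n + \fdim(E) \quad\text{and}\quad \smdim(M) \leq n + \varepsilon. \]
    If $E$ is totally disconnected, then also $\stdim(M) \leq n + \varepsilon$.
\end{theorem}

\begin{remark}
    The manifold carries a smooth map $t: M \to \RR^n$, and every measure on $M$ of Fourier dimension greater than $n + \varepsilon$ is concentrated on $t^{-1}(E)$. So if $E$ is a Cantor set, all nearly optimal measures on $M$ are fractal.
\end{remark}

A variant of the construction determines which values the Fourier dimension of a manifold can take.

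\begin{theorem} \label{thm:values}
    Every real number $s \geq 0$ is the Fourier dimension of a smooth submanifold $M$ of Euclidean space. If $s$ is neither an integer nor of the form $2/q$ with $q$ an integer, then $M$ can be chosen with $\stdim(M) < s$.
\end{theorem}

These examples are built from a non-zero function which vanishes to infinite order on $E$. We prove that such functions are the only source of the phenomenon, in the following sense. The definition of a Denjoy--Carleman class is recalled in Section \ref{sec:regularity}.

\begin{theorem} \label{thm:threshold}
    Let $\CC$ be a Denjoy--Carleman class. Then $\fdim(M) = \stdim(M)$ for every submanifold $M$ of class $\CC$ if and only if $\CC$ is quasianalytic.
\end{theorem}

Thus the identity holds for real analytic manifolds, and fails in every Gevrey class of order greater than one. Within the $C^\infty$ category the failure is exceptional.

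\begin{theorem} \label{thm:generic}
    Let $X$ be a smooth manifold of dimension less than $n$. There is a residual subset of $C^\infty(X,\RR^n)$, in the Whitney topology, such that every embedding $\Phi$ in this subset satisfies $\fdim(\Phi(X)) = \stdim(\Phi(X))$.
\end{theorem}

Our last result holds for all smooth manifolds, with no hypothesis on curvature, type, or codimension.

\begin{theorem} \label{thm:nowheredense}
    Let $\mu$ be a measure concentrated on a smooth submanifold $M$. If $\fdim(\mu) > \smdim(M)$, then $M \cap \supp(\mu)$ is nowhere dense in $M$.
\end{theorem}

\begin{remark}
    One cannot replace $\stdim$ by $\smdim$ in Theorem \ref{thm:threshold}, nor `nowhere dense' by `of measure zero' in Theorem \ref{thm:nowheredense}. See Remark \ref{rem:sharp}.
\end{remark}

The construction starts from the mechanism in Varchenko's counterexample \cite{Varchenko} to the semicontinuity of the oscillation index. If the real zero set of a function shrinks from a hypersurface to a point, then oscillatory integrals with a power of that function as phase decay faster in the limit. The obstacle to using this is that the phases of a Fourier transform form a \emph{linear} space, and the span of Varchenko-type phases contains much worse phases. We remove the obstacle with auxiliary variables, which give extra decay at all frequencies away from a prescribed nonlinear cone. To eliminate these variables in the upper bound we average over translations, an idea taken from \cite{FHK,ZhuConic,ZhuRank}.

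The positive results build on the stationary set method of Basu, Guo, Zhang, and Zorin-Kranich \cite{BGZZ}, who used o-minimality to bound an oscillatory integral by the volume of a slab. Volumes cannot detect decay faster than $|\zeta|^{-1}$, so we use a signed version which can. In \cite{Denson}, a measure is bounded by covering the manifold with stationary slabs. Here we average the signed slabs instead, and show that the average has a fixed sign and the expected size whenever the jets of the manifold stay in one stratum of a suitable partition of jet space.

Our examples have large dimension, which we have not tried to minimize. We do not know whether proper submanifolds are needed in Theorem \ref{thm:generic}.

\section{Regularity Classes in the Main Results} \label{sec:regularity}

Let $1 = A_0 \leq A_1 \leq \cdots$ be a log-convex sequence with $\sup_j (A_{j+1}/A_j)^{1/j} < \infty$. The associated \emph{Denjoy--Carleman class} $\CC$ consists of the smooth functions which, on each compact set, satisfy
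\[ |\partial^\alpha f| \leq C^{|\alpha| + 1} |\alpha|!\, A_{|\alpha|} \quad\text{for some $C$ and all $\alpha$}. \]
The class contains the analytic functions. It is closed under products, composition and differentiation, and the implicit function theorem holds in it \cite[Section 4]{BM}. A submanifold is of class $\CC$ if it is locally parameterized by embeddings of class $\CC$. The class is \emph{quasianalytic} if a function in $\CC$ on a connected open set which vanishes to infinite order at one point must vanish identically. By the Denjoy--Carleman theorem, this happens exactly when $\sum_j A_j / ((j+1) A_{j+1}) = \infty$.

\begin{lemma} \label{lem:zeroset}
    If $\CC$ is not quasianalytic, then every closed set $E \subset \RR^n$ is the zero set of a non-negative function $h \in \CC$.
\end{lemma}
\begin{proof}
    The sequence $a_j = A_j / ((j+1) A_{j+1})$ is decreasing and summable. So the sum of the sequence $a_j' = \min(a_j,a_J)$ tends to zero as $J \to \infty$. By \cite[Theorem 1.3.5]{Hormander} there is a smooth function $u \geq 0$ with integral one, supported in $[0, \sum a_j']$, such that
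    \[ |u^{(l)}| \leq 2^l / (a_0' \cdots a_l') \leq C_J B^l\, l!\, A_l, \]
    where $B$ does not depend on $J$. Take products of translates of such functions. For each point outside $E$ we obtain a function $b \geq 0$ which is positive at that point, vanishes on $E$, and satisfies $|\partial^\alpha b| \leq C_b B^{|\alpha|} |\alpha|!\, A_{|\alpha|}$. Countably many of the sets $\{ b_i > 0 \}$ cover $\RR^n \setminus E$, and we set $h = \sum_i 2^{-i} b_i / C_{b_i}$.
\end{proof}

Three standard facts are used throughout. First, if $\vartheta \in C_c^\infty$ is non-negative and $\vartheta \mu \neq 0$, then $\fdim(\vartheta \mu) \geq \fdim(\mu)$. We may therefore compute $\fdim(M)$ using measures with compact support in $M$. Second, a measure with an atom has Fourier dimension zero. Third, call a non-empty intersection of $\supp(\mu)$ with an open set a \emph{portion} of $\supp(\mu)$. By Baire's theorem, if a portion is covered by countably many $\sigma$-compact sets, then one of them contains a smaller portion.

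\section{Lower Bounds For a Manifold Built From a Compact Set} \label{sec:lower}

In this section we construct the manifolds in Theorems \ref{thm:universal} and \ref{thm:values}, and find measures on them with fast decay.

The idea comes from the phases $\lambda (1 - \theta \cdot z)^d$, where $\theta \in S^k$ and $z \in \RR^{k+1}$. On a sphere $|z| = \rho$ with $\rho > 1$, the function $1 - \theta \cdot z$ vanishes on a hypersurface, and the phase gives decay $\lambda^{-1/d}$. On the unit sphere it vanishes at only one point, and the decay improves to $\lambda^{-k/2d}$. We let the radius depend on a parameter $t \in \RR^n$, so that it equals one exactly when $t \in E$.

Fix positive integers $q,p,n$ such that
\begin{equation} \label{eq:cases}
    \text{either}\quad q = 2, \quad\text{or}\quad q \geq 3\ \text{and}\ p = n = 1.
\end{equation}
Let $d$ be a positive multiple of $q$, and let $k \geq 2dp/(q-1)$ be an integer. Let $E \subset \RR^n$ be a non-empty compact set, and let $h \geq 0$ be a smooth function whose zero set is $E$.

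For a Euclidean space $V$, let $\Sym^q V \subset V^{\otimes q}$ denote the symmetric tensors. For $\eta \in \Sym^q V$ and $U \in V$, write $\eta[U] = \langle \eta, U^{\otimes q} \rangle$. Let $\sigma(\eta)$ be the second largest singular value of $\eta$, viewed as a linear map $V \to V^{\otimes (q-1)}$. If $\dim V = 1$ we put $\sigma(\eta) = 0$. We need two spaces of tensors.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
    \item Let $V_0 = \RR \times \RR^{k+1}$ and $V_1 = V_0^{\otimes (d/q)}$. Let $H_1$ consist of those $\eta \in \Sym^d V_0$ for which the polynomial $\eta(w) = \langle \eta, w^{\otimes d} \rangle$ solves the wave equation $\partial_0^2 \eta = \sum_{j \geq 1} \partial_j^2 \eta$. We regard $H_1$ as a subspace of $\Sym^q V_1$, and compute $\eta[U]$ and $\sigma(\eta)$ there. For $\theta \in S^k$ put $\ell_\theta = (1,-\theta)$. The tensor $\eta = \ell_\theta^{\otimes d}$ lies in $H_1$, and satisfies $\eta(1,z) = (1 - \theta \cdot z)^d$.

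    \item Let $V_2 = \RR^n$ and $H_2 = \Sym^q V_2$. Define a linear map $\pi: H_2 \to \RR^n$ as follows. If $n = 1$, set $\pi(u^{\otimes q}) = u^q$. If $n \geq 2$, so that $q = 2$, set $\pi(u \otimes u) = (u_1^2 - |u'|^2, 2 u_1 u')$, where $u = (u_1,u')$. In both cases $|\pi(u^{\otimes q})| = 1$ for unit vectors $u$, and every vector in $\RR^n$ is a real multiple of some $\pi(u^{\otimes q})$.
\end{enumerate}

Let $\mathcal{P}_i$ be the space of polynomials on $V_i$ of degree less than $q$ which vanish at the origin. Our ambient space is $H_1 \oplus H_2 \oplus \mathcal{P}_1^p \oplus \mathcal{P}_2^p$, with any inner product. We write its elements as $\zeta = (\eta_1,\eta_2,(G_{ij}))$, where $i \in \{ 1,2 \}$ and $1 \leq j \leq p$. For $x \in S^k$, $t \in \RR^n$ and $U_{ij} \in V_i$, put $z = (1 + h(t)) x$, and define $\Phi(x,t,U)$ by the identity
\begin{equation} \label{eq:Phi}
    \zeta \cdot \Phi(x,t,U) = \eta_1(1,z) + \pi(\eta_2) \cdot t + \sum\nolimits_{i,j} \big( \eta_i[U_{ij}] + G_{ij}(U_{ij}) \big).
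\end{equation}
Let $M$ be the image of $\Phi$.

The map $\Phi$ is an embedding, because it has a smooth left inverse near its image. Indeed, the linear polynomials $G_{ij}$ recover the variables $U_{ij}$. Subtracting the terms involving $U$ from \eqref{eq:Phi} then recovers $t$, and the numbers $(1 - \theta \cdot z)^d$ for all $\theta$. The binomial theorem shows that $\int_{S^k} \theta\, (1 - \theta \cdot z)^d\, d\theta$ is a strictly negative multiple of $x$, and this recovers $x$. So $M$ is a smooth submanifold, and we use $(x,t,U)$ as coordinates on it. It is of class $\CC$ whenever $h \in \CC$.

We first check that $\sigma(\eta)$ controls the distance from $\eta$ to the pure powers.

\begin{lemma} \label{lem:purepower}
    If $\eta \in \Sym^q V$, then $\eta = \lambda u^{\otimes q} + O(\sigma(\eta))$ for some $\lambda \in \RR$ and some unit vector $u$. If $\eta \in H_1$, then $\eta = \lambda \ell_\theta^{\otimes d} + O(\sigma(\eta))$ for some $\lambda \in \RR$ and $\theta \in S^k$.
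\end{lemma}
\begin{proof}
    Write $\sigma = \sigma(\eta)$. Let $u$ be a top singular vector of $\eta$, and let $P_j$ be the projection onto $u$ in the $j$th tensor factor. By symmetry, $|\eta - P_j \eta| \lesssim \sigma$ for each $j$. Hence $|\eta - P_1 \cdots P_q \eta| \lesssim \sigma$, which is the first claim.

    Now let $\eta \in H_1$, and write $\eta = \lambda u^{\otimes q} + O(\sigma)$ with $u \in V_1$. Let $\tau$ exchange the first $V_0$ factor in the first copy of $V_1$ with the first $V_0$ factor in the second copy. Since $\tau \eta = \eta$, we have $|\lambda|\, |u \otimes u - \tau(u \otimes u)| \lesssim \sigma$. The entries of $u \otimes u - \tau(u \otimes u)$ are the $2 \times 2$ minors of $u$, viewed as a matrix whose rows are indexed by the first $V_0$ factor. So $\lambda u$ is within $O(\sigma)$ of a matrix of rank at most one. The same then holds for $\eta$, viewed as a map $V_0 \to V_0^{\otimes (d-1)}$.

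    The first claim, applied in $\Sym^d V_0$, gives $\eta = \lambda' v^{\otimes d} + O(\sigma)$ for a unit vector $v = (v_0,v')$. The wave equation gives $|\lambda'|\, \big| v_0^2 - |v'|^2 \big| \lesssim \sigma$. Finally, $v$ is within $O\big( \big| v_0^2 - |v'|^2 \big| \big)$ of a vector $\pm \ell_\theta / \sqrt{2}$.
\end{proof}

The next lemma says that the variables $U_{ij}$ give extra decay away from the pure powers.

\begin{lemma} \label{lem:auxiliary}
    Fix $a \in C_c^\infty(V)$. For $\eta \in \Sym^q V$ and a polynomial $G$ of degree less than $q$ with $G(0) = 0$, let $I = \int a(U) e^{i (\eta[U] + G(U))}\, dU$. Then the following hold.
    \begin{enumerate}[label=\textup{(\roman*)}]
        \item $|I| \lesssim |\eta|^{-1/q}$.
        \item $|I| \lesssim (1 + \sigma(\eta))^{-1/(q-1)} \log(2 + \sigma(\eta))$.
        \item There is a constant $C_0$ such that $|I| \lesssim |G|^{-1/(q-1)}$ whenever $|G| \geq C_0 |\eta|$. If $q = 2$, then in this range $|I| \lesssim_N |G|^{-N}$ for all $N \geq 0$.
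    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $P(U) = \eta[U] + G(U)$, and work in a fixed ball containing $\supp(a)$. Suppose $\Omega$ is a semialgebraic subset of bounded complexity on which $|\partial_v^j P| \geq \Lambda$, for some unit vector $v$ and some $1 \leq j \leq q$. Each line meets $\Omega$ in $O(1)$ intervals, and along it $\partial_v P$ changes monotonicity $O(1)$ times. So the van der Corput lemma \cite[Chapter VIII, Proposition 2]{Stein} gives
    \begin{equation} \label{eq:vdc}
        \Big| \int_\Omega a\, e^{iP} \Big| \lesssim \Lambda^{-1/j}\, |\text{projection of $\Omega$ onto $v^\perp$}|.
    \end{equation}
    Fix a finite set $\mathcal{V}$ of unit vectors whose $j$th tensor powers span $\Sym^j V$ for all $j \leq q$. Some $v \in \mathcal{V}$ has $|\partial_v^q P| \gtrsim |\eta|$ everywhere, which proves (i).

    For (ii) we may assume $\sigma = \sigma(\eta) \geq 2$. The map $U \mapsto (\partial_v^{q-1} P(U))_{v \in \mathcal{V}}$ is affine, and its linear part has second singular value $\gtrsim \sigma$. Let $D = \max_{v \in \mathcal{V}} |\partial_v^{q-1} P|$. For $\rho \leq 1$, the set $\{ D \leq \rho \sigma \}$ lies within $O(\rho)$ of an affine subspace of codimension two. It therefore has measure $O(\rho^2)$, and its projection onto any hyperplane has measure $O(\rho)$. The region $\{ D \leq 1 \}$ contributes $O(\sigma^{-2})$ to $I$. For dyadic $\rho \in [1/\sigma,1]$, split the region $\{ D \sim \rho \sigma \}$ according to which $v$ attains the maximum. By \eqref{eq:vdc} it contributes $O(\rho (\rho \sigma)^{-1/(q-1)})$, which is $O(\sigma^{-1/(q-1)})$. The region $\{ D \geq \sigma \}$ satisfies the same bound, and summing proves (ii).

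    For (iii), note that at each point of the ball there are $v \in \mathcal{V}$ and $1 \leq j \leq q-1$ with $|\partial_v^j G| \gtrsim |G|$. If $C_0$ is large, the same lower bound holds for $P$. We split the ball accordingly and apply \eqref{eq:vdc}. If $q = 2$, then $|\nabla P| \sim |G|$ on the ball, and we integrate by parts.
\end{proof}

Near the pure powers, the extra decay comes from the unit sphere instead.

\begin{lemma} \label{lem:sphere}
    If $\eta \in H_1$ and $|\eta| \geq 1$, then
    \[ \Big| \int_{S^k} e^{i \eta(1,x)}\, dx \Big| \lesssim \left( \frac{1 + \sigma(\eta)}{|\eta|} \right)^{k/2d}. \]
\end{lemma}
\begin{proof}
    Let $R = |\eta|$ and $\Delta = 1 + \sigma(\eta)$. We may assume $\Delta / R$ is small. By Lemma \ref{lem:purepower}, the integrand is $b(x) e^{i \lambda \phi(x)}$, where $\phi(x) = (1 - \theta \cdot x)^d$ and $|\lambda| \sim R$, and where the $j$th derivatives of $b$ are $O(\Delta^j)$. Let $\rho_0 = (\Delta/R)^{1/2d}$. The points within $O(\rho_0)$ of $\{ \theta, -\theta \}$ contribute $O(\rho_0^k)$.

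    Decompose the rest of the sphere smoothly into dyadic regions at distance $\sim \rho$ from $\{ \theta, -\theta \}$. On such a region $|\nabla \phi| \gtrsim \rho^{2d-1}$ and $|\nabla^j \phi| \lesssim \rho^{1-j} |\nabla \phi|$. Integrating by parts $N$ times bounds its contribution by $O(\rho^k (\Delta / R \rho^{2d})^N)$. If $2dN > k$, the sum over $\rho \geq \rho_0$ is $O(\rho_0^k)$.
\end{proof}

\begin{prop} \label{prop:lower}
    Let $\nu$ be a measure on $E$, and fix non-zero, non-negative functions $a_i \in C_c^\infty(V_i)$. Let $\mu$ be the measure $dx\, d\nu(t) \prod_{i,j} a_i(U_{ij})\, dU_{ij}$ on $M$. Then
    \[ \fdim(\mu) \geq \min \left( \frac{2p}{q-1},\ \frac{2p}{q} + \fdim(\nu) \right). \]
\end{prop}
\begin{proof}
    Suppose $|\widehat{\nu}(\tau)| \lesssim |\tau|^{-s/2}$. Since $z = x$ on the support of $\mu$, the Fourier transform factors as
    \[ \widehat{\mu}(\zeta) = \Big( \int_{S^k} e^{i \eta_1(1,x)}\, dx \Big)\, \widehat{\nu}(\pi(\eta_2))\, \prod\nolimits_{i,j} I_{ij}, \]
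    where $I_{ij}$ is the integral in Lemma \ref{lem:auxiliary} with phase $\eta_i[U] + G_{ij}(U)$. Every factor is $O(1)$. Let $R = |\zeta|$ be large, and put $\gamma = p/(q-1)$. At least one of the following regimes applies.

    \emph{The Lower Order Regime.} Some $G_{ij}$ has $|G_{ij}| \gtrsim R$ and $|G_{ij}| \geq C_0 |\eta_i|$. Then part (iii) of Lemma \ref{lem:auxiliary}, together with \eqref{eq:cases}, gives $|\widehat{\mu}(\zeta)| \lesssim R^{-\gamma}$.

    \emph{The Spherical Regime.} We have $|\eta_1| \gtrsim R$. Put $\Delta = 1 + \sigma(\eta_1)$, so that $\Delta \lesssim R$. Since $k/2d \geq \gamma$, Lemma \ref{lem:sphere} and part (ii) of Lemma \ref{lem:auxiliary} give
    \[ |\widehat{\mu}(\zeta)| \lesssim (\Delta/R)^{\gamma} \Delta^{-\gamma} (\log R)^p = R^{-\gamma} (\log R)^p. \]

    \emph{The Fractal Regime.} We have $|\eta_2| \gtrsim R$. Let $c > 0$ be small. If $\sigma(\eta_2) \geq c |\eta_2|$, then part (ii) of Lemma \ref{lem:auxiliary} gives $|\widehat{\mu}(\zeta)| \lesssim R^{-\gamma} (\log R)^p$. Otherwise Lemma \ref{lem:purepower} shows that $|\pi(\eta_2)| \gtrsim R$. The decay of $\nu$ and part (i) of Lemma \ref{lem:auxiliary} then give $|\widehat{\mu}(\zeta)| \lesssim R^{-s/2 - p/q}$.

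    These three estimates prove the claim.
\end{proof}

\section{Measures With Fast Decay Concentrate Over the Compact Set} \label{sec:upper}

We now bound the decay of an arbitrary measure on the manifold $M$ of Section \ref{sec:lower}. Such a measure need not be a product, so we remove the variables $U_{ij}$ by averaging.

\begin{lemma} \label{lem:average}
    Let $\mu$ be a compactly supported measure on $M$ with $|\widehat{\mu}(\zeta)| \lesssim |\zeta|^{-s/2}$. Then, uniformly for $\theta \in S^k$, real $\lambda$ with $|\lambda| \geq 1$, and $\tau \in \RR^n$ with $|\tau| \geq 1$,
    \[ \Big| \int e^{i \lambda (1 - \theta \cdot z)^d}\, d\mu \Big| \lesssim |\lambda|^{p/q - s/2} \quad\text{and}\quad \Big| \int e^{i \tau \cdot t}\, d\mu \Big| \lesssim |\tau|^{p/q - s/2}. \]
\end{lemma}
\begin{proof}
    For the first bound take $i = 1$, $u = \ell_\theta^{\otimes (d/q)}$, and $\phi = (1 - \theta \cdot z)^d$. For the second take $i = 2$, write $\tau = \lambda \pi(u^{\otimes q})$ with $|u| = 1$, and put $\phi = \pi(u^{\otimes q}) \cdot t$. By complex conjugation we may assume $\lambda \geq 1$.

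    Let $\eta_i = \lambda u^{\otimes q}$. Given $c \in \RR^p$, choose $G_{ij}$ so that $\eta_i[U] + G_{ij}(U)$ equals $\lambda (u \cdot U - c_j)^q$ up to an additive constant. Set the other components of $\zeta$ to zero. Then $|\zeta| \gtrsim \lambda$, and so
    \begin{equation} \label{eq:translates}
        \Big| \int \exp(\sqrt{-1}\, \lambda \phi) \prod\nolimits_{j} \exp \big( \sqrt{-1}\, \lambda (u \cdot U_{ij} - c_j)^q \big)\, d\mu \Big| \lesssim \lambda^{-s/2}
    \end{equation}
    uniformly in $c$. On $\supp(\mu)$ the numbers $u \cdot U_{ij}$ lie in a fixed compact interval. Let $\chi \in C_c^\infty(\RR)$ equal one on a neighborhood of this interval. Integration by parts shows that, uniformly for $y$ in the interval and for every $N$,
    \[ \int \chi(c)\, e^{i \lambda (y - c)^q}\, dc = \kappa \lambda^{-1/q} + O_N(\lambda^{-N}), \quad\text{where}\quad \kappa = \int_{\RR} e^{i v^q}\, dv. \]
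    The constant $\kappa$ equals $2 \Gamma(1 + 1/q) e^{i \pi / 2q}$ for even $q$, and $2 \Gamma(1 + 1/q) \cos(\pi/2q)$ for odd $q$. In particular it is non-zero. Integrating \eqref{eq:translates} against $\prod_j \chi(c_j)\, dc$ gives $\lambda^{-p/q} |\int e^{i \lambda \phi}\, d\mu| \lesssim \lambda^{-s/2}$, as required.
\end{proof}

\begin{prop} \label{prop:upper}
    Let $\mu$ be a compactly supported measure on $M$ with $\fdim(\mu) > 2p/q + 2/d$. Then $\mu$ is concentrated on $\{ t \in E \}$. Moreover, its image $\nu$ under $t$ satisfies $\fdim(\nu) \geq \fdim(\mu) - 2p/q$.
\end{prop}
\begin{proof}
    The second claim is the second bound in Lemma \ref{lem:average}. For the first, the lemma gives $\gamma \in (1/d,1)$ such that $|\int e^{i \lambda (1 - \theta \cdot z)^d}\, d\mu| \lesssim |\lambda|^{-\gamma}$ for all $\lambda \neq 0$, uniformly in $\theta$. Let $\varphi \geq 0$ be a Schwartz function with $\varphi \geq 1$ on $[-1,1]$. By Fourier inversion,
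    \[ \mu \{ |1 - \theta \cdot z| \leq \delta \} \leq \int \varphi \big( \delta^{-d} (1 - \theta \cdot z)^d \big)\, d\mu \lesssim \int |\widehat{\varphi}(\lambda)|\, |\delta^{-d} \lambda|^{-\gamma}\, d\lambda \lesssim \delta^{d \gamma}. \]
    Integrating in $\theta$ gives
    \[ \int \delta^{-1} \big| \{ \theta \in S^k : |1 - \theta \cdot z| \leq \delta \} \big|\, d\mu \lesssim \delta^{d \gamma - 1}, \]
    and the right side tends to zero with $\delta$. If $|z| > 1$, the function $\theta \mapsto 1 - \theta \cdot z$ vanishes on a hypersurface in $S^k$, so the integrand has positive lower limit as $\delta \to 0$. Fatou's lemma shows that $\mu \{ |z| > 1 \} = 0$. Since $|z| = 1 + h(t)$, this completes the proof.
\end{proof}

By localization, the concentration statement also holds for measures without compact support. Now suppose that $E$ is a null set, and that
\begin{equation} \label{eq:window}
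    \frac{2}{d} < \fdim(E) \leq \frac{2p}{q-1} - \frac{2p}{q}.
\end{equation}
The lower bound of Proposition \ref{prop:lower} and the upper bound of Proposition \ref{prop:upper} then agree, and
\begin{equation} \label{eq:exact}
    \fdim(M) = 2p/q + \fdim(E).
\end{equation}
No smooth density on $M$ is concentrated on $\{ t \in E \}$, so $\smdim(M) \leq 2p/q + 2/d$.

Suppose in addition that $E$ is totally disconnected. We claim that
\begin{equation} \label{eq:stratified}
    \stdim(M) \leq 2p/q + 2/d.
\end{equation}
Otherwise, some submanifold $N$ carries a smooth density of larger Fourier dimension. By Proposition \ref{prop:upper}, the map $t$ takes values in $E$ on the open subset of $N$ where the density is positive. It is then constant on each component of that subset. So the image of the density under $t$ has an atom, which contradicts the second claim of Proposition \ref{prop:upper}.

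\begin{proof}[Proof of Theorem \ref{thm:universal}]
    Take $q = 2$ and $p = n$, and take $d$ even with $2/d < \min(\varepsilon, \fdim(E))$. Since $E$ is a null set, $\fdim(E) \leq n$, and so \eqref{eq:window} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
    A line in the plane has Fourier dimension $0$, and the sphere $S^m$ has Fourier dimension $m$. A nondegenerate curve in $\RR^q$ has Fourier dimension $2/q$ by \cite{Denson}. For the remaining $s$ we take $n = 1$. If $s > 1$, let $q = 2$ and $p = \lfloor s \rfloor$. If $s < 1$, let $p = 1$, and choose $q \geq 3$ with $2/q < s < 2/(q-1)$. In both cases $s - 2p/q \in (0,1)$. By Salem's theorem \cite{Salem}, there is a compact set $E \subset \RR$ whose Hausdorff and Fourier dimensions both equal $s - 2p/q$. This set is null and totally disconnected, and \eqref{eq:window} holds for large $d$. The theorem follows from \eqref{eq:exact} and \eqref{eq:stratified}.
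\end{proof}

By Lemma \ref{lem:zeroset}, these manifolds can be taken in any Denjoy--Carleman class which is not quasianalytic. This proves the `only if' part of Theorem \ref{thm:threshold}.

\begin{remark} \label{rem:sharp} \normalfont
    Let $E$ be the unit circle in $\RR^2$, and let $h(t) = (|t|^2 - 1)^2$. Then $M$ is real analytic, with $\fdim(M) = 3$ and $\smdim(M) \leq 2 + \varepsilon$.

    Next let $E \subset \RR$ be a Cantor set of positive measure whose gaps have lengths $l_j$ with $\sum l_j^{1/2} < \infty$. Summing over the gaps shows that $|\widehat{1_E}(\tau)| \lesssim |\tau|^{-1/2}$. Take $q = 2$, $p = 1$ and $d = 4$. Proposition \ref{prop:lower} gives a measure with bounded density on $M$ and Fourier dimension at least $2$. Proposition \ref{prop:upper} gives $\smdim(M) \leq 3/2$.
\end{remark}

\section{Bounds on Signed Stationary Slabs} \label{sec:slabs}

We turn to the positive results. In this section we replace the oscillation $e^{i \zeta \cdot z}$ by a piecewise polynomial function $\psi(\zeta \cdot z - t)$ supported on a slab. Little is lost in either direction, and the new integrals are o-minimal functions of their parameters.

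The word \emph{definable} refers to the structure $\RR_{\mathrm{an},\exp}$. We use the following facts.
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
    \item The structure is o-minimal and has analytic cell decomposition \cite{vdDM}. Given finitely many definable sets and functions, there is a finite partition into cells, compatible with the sets, such that the functions are analytic on each cell. A cell $S$ is a connected definable analytic submanifold. Some coordinate projection $\pi_S$ maps it diffeomorphically onto an open subset of $\RR^{\dim S}$.
    \item The standard consequences of o-minimality hold \cite{vdD}. In particular, definable choice functions exist, and a nowhere dense definable subset of a cell has smaller dimension than the cell. In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded.
    \item If $F(y,v)$ is semialgebraic and is integrable in $v$ for each $y$, then $y \mapsto \int F(y,v)\, dv$ is definable. This is due to Comte, Lion, and Rolin \cite{CLR}; see also \cite[Theorem 1.3]{CM}.
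\end{enumerate}

Fix integers $m,n \geq 1$, and numbers $\beta > 0$ and $0 < \varepsilon < 1$. Choose a rational number $\delta$ and integers $K$ and $L$ with
\[ 0 < \delta \leq \frac{\varepsilon}{2(m+n)}, \qquad \delta K \geq \beta + 2, \qquad L > 2 \beta + n + 2. \]
For $R \geq 1$ we always write $r = R^{-\delta}$. Note that $R r^K \leq R^{-\beta - 1}$. For $v \in \RR^m$ and $t \in \RR$ define
\[ \chi(v) = (1 - |v|^2)_+^{L+1} \quad\text{and}\quad \psi(t) = \frac{d^L}{dt^L} (1 - t^2)_+^{2L+2}. \]
These are compactly supported semialgebraic functions of class $C^L$. We have $|\widehat{\psi}(\tau)| \lesssim \min(|\tau|^L, |\tau|^{-L})$. Also $\widehat{\psi}(\pm 1) \neq 0$, because $\cos t > 0$ on $[-1,1]$.

\begin{lemma} \label{lem:slab}
    Let $\mu$ be a measure on $\RR^n$ with $|\widehat{\mu}(\zeta)| \lesssim |\zeta|^{-\beta - \varepsilon}$. Let $b \in C^L(\RR^n)$ be supported in a fixed ball, with $|\partial^\alpha b| \lesssim r^{-|\alpha|}$ for $|\alpha| \leq L$. Then for $|\zeta| = R$ and $t \in \RR$,
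    \[ \Big| \int b(z)\, \psi(\zeta \cdot z - t)\, d\mu(z) \Big| \lesssim r^{-n} R^{-\beta - \varepsilon}. \]
\end{lemma}
\begin{proof}
    Put $\gamma = \beta + \varepsilon$. Since $|\widehat{b}(\xi)| \lesssim (1 + r|\xi|)^{-L}$, Fourier inversion bounds the left side by a constant times
    \[ \iint (1 + r|\xi|)^{-L}\, |\widehat{\psi}(\tau)|\, |\widehat{\mu}(\xi + \tau \zeta)|\, d\tau\, d\xi. \]
    Where $|\tau| R \geq 2 |\xi|$ we have $|\widehat{\mu}(\xi + \tau \zeta)| \lesssim (|\tau| R)^{-\gamma}$, so this region contributes $O(r^{-n} R^{-\gamma})$. On the remaining region we use $|\widehat{\mu}| \lesssim 1$. The integral of $|\widehat{\psi}|$ over $|\tau| < 2|\xi|/R$ is $O((|\xi|/R)^{2\gamma})$. Since $L > 2\gamma + n$, this region contributes $O(r^{-n} (rR)^{-2\gamma})$. This suffices, because $rR \geq R^{1/2}$.
\end{proof}

Let $\JJ^k = \JJ^k(m,n)$ be the space of polynomial maps $\RR^m \to \RR^n$ of degree at most $k$ which vanish at the origin. For a smooth map $\Phi$, the jet $j^k_x \Phi \in \JJ^k$ is the Taylor polynomial of $v \mapsto \Phi(x+v) - \Phi(x)$. For $P \in \JJ^K$ define
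\[ W(P,R,\zeta,t) = \int \chi(v)\, \psi \big( \zeta \cdot P(rv) - t \big)\, dv. \]
This function is continuous, and it is definable by (D3). The first step of the next proof is the argument of \cite{BGZZ}, with $\psi$ in place of the indicator of an interval.

\begin{lemma} \label{lem:converse}
    Let $U \subset \RR^m$ be open and let $\Phi: U \to \RR^n$ be smooth. Suppose that for all large $R$, the bound $|W(j^K_x \Phi,R,\zeta,t)| \leq R^{-\beta}$ holds for all $x \in U$, $|\zeta| = R$ and $t \in \RR$. Then for every $a \in C_c^\infty(U)$,
    \[ \Big| \int a(x)\, e^{i \zeta \cdot \Phi(x)}\, dx \Big| \lesssim |\zeta|^{-\beta}. \]
\end{lemma}
\begin{proof}
    Let $R = |\zeta|$ be large, let $x_0 \in \supp(a)$, and let $P = j^K_{x_0} \Phi$. As a function of $t$, $W(P,R,\zeta,t)$ is continuous and compactly supported. By (D2) it has $O(1)$ intervals of monotonicity, so its total variation is $O(R^{-\beta})$. Integrating by parts, we find that
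    \[ \widehat{\psi}(-1) \int \chi(v)\, e^{i \zeta \cdot P(rv)}\, dv = \int W(P,R,\zeta,t)\, e^{it}\, dt = O(R^{-\beta}). \]
    Since $\zeta \cdot \Phi(x_0 + rv) = \zeta \cdot \Phi(x_0) + \zeta \cdot P(rv) + O(R r^{K+1})$, it follows that
    \begin{equation} \label{eq:localdecay}
        \int \chi(v)\, e^{i \zeta \cdot \Phi(x_0 + rv)}\, dv = O(R^{-\beta}).
    \end{equation}
    Because $\int \chi \neq 0$, we can invert the Taylor expansion of convolution with $\chi$ to order $K$. That is, there are constants $c_\alpha$ such that the function $b = \sum_{|\alpha| < K} c_\alpha r^{|\alpha|} \partial^\alpha a$ satisfies $\int \chi(v) b(x - rv)\, dv = a(x) + O(r^K)$. Hence
    \[ \int a\, e^{i \zeta \cdot \Phi}\, dx = \int b(x_0) \int \chi(v)\, e^{i \zeta \cdot \Phi(x_0 + rv)}\, dv\, dx_0 + O(r^K), \]
    and the claim follows from \eqref{eq:localdecay}.
\end{proof}

\section{Smooth Densities Are Nearly Optimal Along a Stratum} \label{sec:stratum}

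Suppose the hypothesis of Lemma \ref{lem:converse} fails at every point. Then near each point there is a signed slab with a large integral against Lebesgue measure. By Fubini's theorem, the average of these slabs over all points is large somewhere. We will arrange that it is then large \emph{everywhere}, with a fixed sign, which contradicts Lemma \ref{lem:slab} for any measure with fast decay. The following lemma supplies the required uniformity.

\begin{lemma} \label{lem:uniform}
    Let $A$ be a definable set, and let $f: A \times [1,\infty) \to \RR^N$ be a definable function. Suppose that $f(P,R)$ stays bounded as $R \to \infty$, for each $P \in A$. Then for each $l \geq 0$ there is a finite partition of $A$ into cells $S$ with the following property. Each point of $S$ has a neighborhood $O \subset S$ such that, for some $R_1$, the function $f$ is $C^l$ on $O \times (R_1,\infty)$, and its derivatives of order at most $l$ in the coordinates $\pi_S$ are bounded there.
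\end{lemma}
\begin{proof}
    By cell decomposition and induction on dimension, it suffices to treat the case where $A$ is open in some $\RR^j$, and to show that the points with the stated property are dense. These points form a definable open set. Let $B \subset A$ be an open box. We shrink $B$ and increase $R_1$ finitely many times. By cell decomposition, we may assume that $f$ is analytic on $B \times (R_1,\infty)$.

    Let $g$ be a definable function which stays bounded as $R \to \infty$, for each $P \in B$. The bound $1 + \limsup_R |g(P,R)|$ is a definable function of $P$, and so is the threshold in $R$ beyond which this bound holds. Both are bounded on a smaller box. So we may assume that $g$ is bounded on $B \times (R_1,\infty)$.

    Suppose $g$ is also analytic, and let $\partial g$ be one of its first derivatives in $P$. For each $P$, the function $\partial g(P,R)$ has a limit in $[-\infty,\infty]$ as $R \to \infty$. Suppose the limit is $+\infty$ on an open box. After shrinking, $\partial g \geq 0$ on that box for all large $R$. By Fatou's lemma, the integral of $\partial g$ along a segment in the direction of differentiation tends to infinity. This contradicts the boundedness of $g$. The case of $-\infty$ is the same. So the limit is finite on a smaller box, and the previous paragraph applies to $\partial g$. The lemma follows by induction on the order of the derivative.
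\end{proof}

In particular, if a component of $f$ takes values in $\{ 0,1 \}$, then it is constant on $O \times (R_1,\infty)$ whenever $O$ is connected.

\begin{prop} \label{prop:stratum}
    Given $m,n,\beta,\varepsilon$ as in Section \ref{sec:slabs}, there is a finite partition $\mathcal{S}(m,n,\beta,\varepsilon)$ of $\JJ^{2K}(m,n)$ into cells with the following property. Let $U \subset \RR^m$ be open, and let $\Phi: U \to \RR^n$ be a smooth embedding whose $2K$-jets all lie in a single cell. Suppose that $\Phi(U)$ contains a portion of the support of a measure $\mu$ with $|\widehat{\mu}(\zeta)| \lesssim |\zeta|^{-\beta - \varepsilon}$. Then $\smdim(\Phi(U)) \geq 2 \beta$.
\end{prop}
\begin{proof}
    \emph{The Partition.} For $P \in \JJ^K$ and $R \geq 1$, set $g(P,R) = 1$ if
    \begin{equation} \label{eq:bad}
        |W(P,R,\zeta,t)| > R^{-\beta} \quad\text{for some $|\zeta| = R$ and $t \in \RR$},
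    \end{equation}
    and set $g(P,R) = 0$ otherwise. When $g(P,R) = 1$, choose such a pair $(\zeta,t)$ definably and put $f(P,R) = (\zeta,t)/R$. Put $f(P,R) = 0$ otherwise. If $W \neq 0$, then $|t| \leq 1 + R \sup_{|v| \leq 1} |P(v)|$. So $f(P,R)$ is bounded in $R$ for each $P$. Apply Lemma \ref{lem:uniform} to $(f,g)$ with $l = K+1$. This partitions $\JJ^K$ into cells.

    Let $S$ be one of these cells. For $y$ in the open set $\pi_S(S)$, write
    \[ (\zeta_R(y),t_R(y)) = R f(\pi_S^{-1} y, R). \]
    Let $J \in \JJ^{2K}$ satisfy $j^K_0 J \in S$, and put $y(w) = \pi_S(j^K_w J)$ for small $w \in \RR^m$. Let $\Theta_{J,R}$ be the Taylor polynomial of order $K$, at $w = 0$, of
    \[ w \mapsto - \zeta_R(y(w)) \cdot J(w) - t_R(y(w)). \]
    If $(\zeta_R,t_R)$ is not $C^K$ near $y(0)$, put $\Theta_{J,R} = 0$. The coefficients of $\Theta_{J,R}$ are definable in $(J,R)$. By (D3), so are the functions
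    \[ \Gamma_\alpha(J,R) = \int v^\alpha \chi(v)\, \psi \big( \Theta_{J,R}(-rv) \big)\, dv \quad\text{for $|\alpha| \leq K$}. \]
    On the set $\{ J : j^K_0 J \in S \}$, apply Lemma \ref{lem:uniform} to the indicator functions of the finitely many conditions
    \begin{equation} \label{eq:signs}
        \pm \Gamma_\alpha(J,R) > R^{-\beta - \varepsilon/4}.
    \end{equation}
    The cells obtained in this way, as $S$ varies, form $\mathcal{S}(m,n,\beta,\varepsilon)$.

    \emph{Localization.} Let $\Phi$ and $\mu$ be as in the statement, and let $z_0$ belong to the given portion. The $K$-jets of $\Phi$ lie in a single cell $S$. We abbreviate $\zeta_R(\pi_S j^K_x \Phi)$ to $\zeta_R(x)$, and similarly for $t_R(x)$. Shrink $U$ to a small ball centered at $\Phi^{-1}(z_0)$, and take $R_1$ large. We may then assume the following for $x \in U$ and $R > R_1$.
    \begin{enumerate}[label=(\alph*),leftmargin=*]
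        \item The value $g(j^K_x \Phi,R)$ is independent of $(x,R)$, and so is the truth of each condition \eqref{eq:signs} at $J = j^{2K}_x \Phi$.
        \item The derivatives of $\zeta_R(x)$ and $t_R(x)$ in $x$, of order at most $K+1$, are $O(R)$.
        \item There are a neighborhood $O$ of $z_0$ and a smooth map $\Pi: O \to U$ such that $z = \Phi(\Pi z)$ for all $z \in O \cap \supp(\mu)$.
    \end{enumerate}
    If the constant value of $g$ is $0$, then Lemma \ref{lem:converse} gives $\smdim(\Phi(U)) \geq 2\beta$. So suppose that it is $1$. We will derive a contradiction.

    \emph{The Average of the Slabs.} For $x_0,x \in U$ define
    \[ k_R(x_0,x) = r^{-m} \chi \Big( \frac{x - x_0}{r} \Big)\, \psi \Big( \zeta_R(x_0) \cdot (\Phi(x) - \Phi(x_0)) - t_R(x_0) \Big). \]
    The estimates below hold for large $R$, uniformly on compact subsets of $U$. Expanding $\Phi$ about $x_0$ gives
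    \begin{equation} \label{eq:rows}
        \int k_R(x_0,x)\, dx = W(j^K_{x_0} \Phi, R, \zeta_R(x_0), t_R(x_0)) + O(R^{-\beta - 1}).
    \end{equation}
    Next fix $x$, and put $x_0 = x + w$ and $J = j^{2K}_x \Phi$. Then $j^K_{x+w} \Phi - j^K_w J = O(|w|^{K+1})$. So $\Theta_{J,R}$ is the Taylor polynomial in $w$ of the argument of $\psi$ in $k_R$. By (b), the Taylor remainder is $O(R |w|^{K+1})$. Hence for $|\alpha| \leq K$,
    \begin{equation} \label{eq:columns}
        \int \Big( \frac{x - x_0}{r} \Big)^\alpha k_R(x_0,x)\, dx_0 = \Gamma_\alpha(j^{2K}_x \Phi,R) + O(R^{-\beta - 1}).
    \end{equation}

    Fix $a \in C_c^\infty(U)$ with $a \geq 0$ and $\int a = 1$. The main term in \eqref{eq:rows} is continuous in $x_0$, and by \eqref{eq:bad} its absolute value exceeds $R^{-\beta}$. It therefore has a fixed sign on $U$, and
    \[ \Big| \iint a(x_0)\, k_R(x_0,x)\, dx\, dx_0 \Big| \geq \frac{R^{-\beta}}{2}. \]
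    On the other hand, expand $a(x_0)$ about $x$ to order $K$ and apply \eqref{eq:columns}. The same double integral then equals
    \[ \sum_{|\alpha| \leq K} \frac{(-r)^{|\alpha|}}{\alpha!} \int \partial^\alpha a(x)\, \Gamma_\alpha(j^{2K}_x \Phi,R)\, dx + O(R^{-\beta - 1}). \]
    So for each large $R$ there are $x$ and $\alpha$ with $|\Gamma_\alpha(j^{2K}_x \Phi,R)| \gtrsim R^{-\beta}$. By (a), we can now fix a single $\alpha$ and a single sign such that
    \begin{equation} \label{eq:everywhere}
        \pm \Gamma_\alpha(j^{2K}_x \Phi,R) > R^{-\beta - \varepsilon/4} \quad\text{for all $x \in U$ and $R > R_1$}.
    \end{equation}

    \emph{Testing the Measure.} Let $\vartheta \in C_c^\infty(O)$ be non-negative with $\vartheta(z_0) > 0$, so that $\int \vartheta\, d\mu > 0$. Put
    \[ T(R) = \int \vartheta(z)\, \Gamma_\alpha(j^{2K}_{\Pi z} \Phi,R)\, d\mu(z). \]
    Since $\mu$ is non-negative, \eqref{eq:everywhere} gives $|T(R)| \gtrsim R^{-\beta - \varepsilon/4}$. But \eqref{eq:columns} and (c) give
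    \[ T(R) = r^{-m} \int_U \int b_{x_0}(z)\, \psi \big( \zeta_R(x_0) \cdot z - t_R'(x_0) \big)\, d\mu(z)\, dx_0 + O(R^{-\beta - 1}), \]
    where $t_R'(x_0) = t_R(x_0) + \zeta_R(x_0) \cdot \Phi(x_0)$, and
    \[ b_{x_0}(z) = \vartheta(z) \Big( \frac{\Pi z - x_0}{r} \Big)^\alpha \chi \Big( \frac{\Pi z - x_0}{r} \Big). \]
    Lemma \ref{lem:slab} applies to the inner integral, uniformly in $x_0$. Therefore
    \[ |T(R)| \lesssim r^{-m-n} R^{-\beta - \varepsilon} + R^{-\beta - 1} \lesssim R^{-\beta - \varepsilon/2}. \]
    For large $R$ the two bounds on $T(R)$ are incompatible, and this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nowheredense}]
    Let $M \subset \RR^n$ have dimension $m$. Suppose that $\supp(\mu)$ contains the image of a parameterization $\Phi: U \to M$ of an open subset of $M$. Let $0 < 2\beta < \fdim(\mu)$, and choose $\varepsilon$ with $2(\beta + \varepsilon) < \fdim(\mu)$. The preimages of the cells in $\mathcal{S}(m,n,\beta,\varepsilon)$ under $x \mapsto j^{2K}_x \Phi$ are $\sigma$-compact, and they cover $U$. So one of them contains an open set $U'$. Since $M$ is locally closed and $\mu$ is concentrated on $M$, the set $\Phi(U')$ contains a portion of $\supp(\mu)$. Proposition \ref{prop:stratum} gives $\smdim(M) \geq 2\beta$. Thus $\smdim(M) \geq \fdim(\mu)$.
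\end{proof}

\section{The Fourier Dimension of Quasianalytic and Generic Manifolds}

It remains to find, for a given measure, a submanifold to which Proposition \ref{prop:stratum} applies. The only obstacle is that the jets of the manifold might touch a cell to infinite order along the support of the measure, without lying in that cell. Quasianalyticity and transversality each rule this out.

\begin{prop} \label{prop:quasianalytic}
    If $\CC$ is quasianalytic and $M \subset \RR^n$ is a submanifold of class $\CC$, then $\fdim(M) = \stdim(M)$.
\end{prop}
\begin{proof}
    Let $\mu$ have compact support in $M$, with $|\widehat{\mu}(\zeta)| \lesssim |\zeta|^{-\beta - \varepsilon}$ for some $\beta > 0$ and $0 < \varepsilon < 1$. It suffices to show that $\stdim(M) \geq 2\beta$. Among the submanifolds of $M$ of class $\CC$ which contain a portion of $\supp(\mu)$, choose one of least dimension $m$. Since $\mu$ has no atoms, $m \geq 1$. After shrinking, this submanifold is the image of an embedding $\Phi: U \to \RR^n$ of class $\CC$.

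    By Baire's theorem, there are a portion $F \subset \Phi(U)$ and a cell $Z \in \mathcal{S}(m,n,\beta,\varepsilon)$ such that $j^{2K}_x \Phi \in Z$ whenever $\Phi(x) \in F$. Near each of its points, $Z$ is the common zero set of finitely many analytic functions. Shrink $U$ to a small ball about a point of $\Phi^{-1}(F)$, and shrink $F$ accordingly. Composing the analytic functions with the jet map gives functions $u_1,\dots,u_l \in \CC$ on $U$ such that
    \[ j^{2K}_x \Phi \in Z \quad\text{if and only if}\quad u_1(x) = \cdots = u_l(x) = 0. \]
    In particular, each $u_i$ vanishes on $\Phi^{-1}(F)$.

    Suppose that some $u_i$ is not identically zero. By quasianalyticity it vanishes to finite order at every point. Its zero set is thus covered by the countably many sets
    \[ \{ x \in U : \partial^\alpha u_i(x) = 0\ \text{and}\ \nabla \partial^\alpha u_i(x) \neq 0 \}, \]
    which are hypersurfaces of class $\CC$. By Baire's theorem, the image of one of them contains a portion of $\supp(\mu)$. This contradicts the minimality of $m$. So all the $u_i$ vanish identically, and all the $2K$-jets of $\Phi$ lie in $Z$. Proposition \ref{prop:stratum} gives $\smdim(\Phi(U)) \geq 2\beta$.
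\end{proof}

Together with the examples of Section \ref{sec:upper}, Proposition \ref{prop:quasianalytic} proves Theorem \ref{thm:threshold}. For generic embeddings, we first list in advance all the strata that the argument could need.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
    Let $m = \dim X$, and fix a countable atlas on $X$. We build a countable family $\mathcal{D}$ of cells in the spaces $\JJ^k(m,n)$. We start with $\JJ^1(m,n)$ itself, and repeatedly apply the following operation.

    Take a cell $Z \subset \JJ^k(m,n)$ already in the family, of codimension $c < m$. Take a splitting of the coordinates of $\RR^m$ as $x = (y,y') \in \RR^{m-c} \times \RR^c$, and rational numbers $\beta > 0$ and $0 < \varepsilon < 1$. Let $l$ be the order of the jets in the partition $\mathcal{S}(m-c,n,\beta,\varepsilon)$. Let $Z^+$ be the set of $J \in \JJ^{k+l+1}(m,n)$ such that $j^k_0 J \in Z$, and such that the map $y' \mapsto j^k_{(0,y')} J$ is transverse to $Z$ at $y' = 0$. This is an open subset of the preimage of $Z$ under truncation, so it is a definable submanifold of codimension $c$.

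    For $J \in Z^+$, the implicit function theorem shows that near the origin the set $\{ x : j^k_x J \in Z \}$ is a graph $y' = g_J(y)$. Let $T(J)$ be the $l$-jet at the origin of $y \mapsto J(y,g_J(y))$. The map $T$ is definable. Choose a cell decomposition of $Z^+$ compatible with the sets $T^{-1}(S)$ for $S \in \mathcal{S}(m-c,n,\beta,\varepsilon)$, and add its cells to the family. Each cell admits only countably many such operations, so the resulting family $\mathcal{D}$ is countable.

    The map $T$ has the following meaning. Suppose $\Phi$ is smooth and $j^{k+l+1}_x \Phi = J \in Z^+$. Then near $x$, the set where $j^k \Phi \in Z$ is a graph $y' = g(y)$. The $l$-jet of $g$ at that point depends only on $J$. So the $l$-jet of $y \mapsto \Phi(y,g(y))$ there is $T(J)$.

    By Thom's transversality theorem \cite[Chapter II, Theorem 4.9]{GG}, there is a residual set of $\Phi \in C^\infty(X,\RR^n)$ such that, in every chart, the jet maps of $\Phi$ are transverse to all the cells in $\mathcal{D}$. Let $\Phi$ be an embedding in this set. Let $\mu$ have compact support in $\Phi(X)$, with $|\widehat{\mu}(\zeta)| \lesssim |\zeta|^{-\beta - \varepsilon}$ for rational $\beta > 0$ and $0 < \varepsilon < 1$. It suffices to show that $\stdim(\Phi(X)) \geq 2\beta$.

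    Let $x$ be a point in a chart. Among the cells of $\mathcal{D}$ which contain a jet of $\Phi$ at $x$, choose a cell $Z \subset \JJ^k$ of largest codimension $c$. Transversality forces $c \leq m$. If $c = m$, then $x$ is an isolated point of the set where $j^k \Phi \in Z$. There are only countably many points of this kind.

    If $c < m$, then transversality gives a splitting of the coordinates for which $j^{k+l+1}_x \Phi \in Z^+$. This jet lies in one of the cells $Z' \subset Z^+$ that we added to $\mathcal{D}$, and $Z' \subset T^{-1}(S)$ for some $S$. By the maximality of $c$, the cell $Z'$ has codimension $c$, and so it is open in $Z^+$. The set where $j^{k+l+1} \Phi \in Z'$ is therefore a submanifold of dimension $m - c$. It is covered by countably many graphs $y' = g(y)$. On each of these graphs, all the $l$-jets of the embedding $y \mapsto \Phi(y,g(y))$ lie in the single cell $S$.

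    There are only countably many charts and cells. So $\Phi(X)$ is covered by countably many points, together with the images of countably many embeddings of this kind. By Baire's theorem, one of these sets contains a portion of $\supp(\mu)$. It is not a point, because $\mu$ has no atoms. Proposition \ref{prop:stratum} now gives a submanifold $N \subset \Phi(X)$ with $\smdim(N) \geq 2\beta$, which completes the proof.
\end{proof}

\end{document}
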